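\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{\textbf{Budgeting for the Ratchet:\\ Short Proofs and a Corrected Threshold for Dynamic Screening with Multiple Agents}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ekmekci, Maestri, and Wei study a principal who screens a continuum of agents without long-term commitment. They state two main theorems, one on the shape of optimal contracts and one on when information is revealed. I give a short proof of the first by reducing the principal's problem to a sequence of budget constraints. The same reduction settles the second question without any knowledge of optimal contracts. Their condition for revelation turns out to be sufficient but not necessary. I give a counterexample and prove the exact condition, which differs from theirs by the exchange of a minimum and an integral.
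\bigskip

\noindent\textit{Keywords:} ratchet effect, limited commitment, screening, frontloading\\
\noindent\textit{JEL classification:} C73, D82, D86
\end{abstract}

\section{Introduction}

A worker who shows that he is productive invites his employer to take back whatever she promised him for showing it. An employer with many workers has a reason to resist: those who have not yet come forward are watching. Her promises to early volunteers are then backed by the value of later disclosures. How far does this backing go, and what contracts does it support?

\citet{EMW}, henceforth EMW, answer with two main theorems. Their Theorem 2 describes optimal revealing mechanisms: disclosure is spread over all periods and is complete in the limit, and each disclosure earns a declining reward of finite length. Their Theorem 3 gives a condition on primitives that is meant to decide whether patient players reveal anything. The first is proved through ten claims, a corollary, and four lemmas, and the proof of the second builds on it.

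This paper takes a shorter route. One comparison, valid for every implementable allocation, removes the agents' incentive and participation constraints. What remains is a budget in which new disclosures are income, while rents and distortions are expenses. Two facts about this budget do the work. First, it must balance \textit{without discounting} from every date on. This gives the condition for revelation, with no need to know what is optimal or which constraints bind. Second, the principal can move income one period earlier on better terms than her discount factor $\delta$. This makes her constraints bind and yields one Euler inequality, from which the frontloading, upward distortion, decline, and finite length of rewards all follow.

Theorem \ref{thm:structure} below is EMW's Theorem 2 under the same hypotheses, with an explicit bound on $\delta$. Their Theorem 3 cannot be proved as stated, because its non-revelation half is false (Proposition \ref{prop:example}). Its condition prices a reward delivered at a constant quantity, and a declining quantity is cheaper. Theorem \ref{thm:nsc} below is the corrected statement. It implies their revelation half, extends that half to every discount factor, and covers the boundary case.
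\medskip

\noindent\textbf{Related Literature.} The ratchet effect was formalized by \citet{FGT} and \citet{LT}; see \citet{GM} and \citet{AO} for infinite-horizon treatments with one agent. \citet{Levin} shows how a collective response by workers disciplines a firm.

The closest work is EMW, whose proofs are the only ones I know; all references are to their March 2025 version. Several devices used here are theirs: paying rent as early as possible, lowering the pooling quantity, moving agents to an earlier date and merging their contracts by concavity, scaling up all cohorts, bounding rents below through Assumption \ref{ass:1}, and using geometric cohort sizes. They also sum non-reneging constraints over dates, after showing that these bind at an optimum. The simplifications are the one-step reduction, the observation that the sum needs no optimality, and the Euler inequality. An integral bound replaces the step at which their argument fails.

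Tracking an agent's promised payoff is standard \citep{SS}, as is describing contracts by the flow utility they deliver \citep[e.g.,][]{CS}. That the less patient party should be paid first is familiar from \citet{LP} and \citet{OZ}. Here the discount factors are equal, and the budget makes the principal act as the more patient party.

\section{Model}
\subsection{Primitives}

The model is EMW's. A principal faces a unit mass of agents at dates $t=0,1,\dots$, with common discount factor $\delta\in(0,1)$. A mass $\alpha_0\in(0,1)$ has type $L$ and the rest have type $H$. A contract $(q,x)$, with $q\in[0,\bar q]$, gives $v(q)-x$ to the principal and $x-C_\theta(q)$ to an agent of type $\theta$. Quitting gives the agent zero.

The function $v$ is differentiable, strictly increasing, and strictly concave. Each $C_\theta$ is smooth, strictly increasing, and convex. All three vanish at zero, and $\Delta C:=C_H-C_L$ is concave with $\Delta C'>0$. The surplus $\pi_\theta:=v-C_\theta$ attains its maximum $\pi_\theta^*$ at $q_\theta^*$, where $0<q_H^*<q_L^*<\bar q$.

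\begin{assumption}\label{ass:1}
$\alpha_0\pi_L^*<\pi_H^*$.
\end{assumption}

Four constants recur:
\[
G:=\pi_L^*-\pi_H^*,\qquad D:=\Delta C(q_H^*),\qquad y^*:=\Delta C(q_L^*),\qquad \bar y:=\Delta C(\bar q).
\]
They satisfy $0<D<y^*<\bar y$ and $G-D=\pi_L^*-\pi_L(q_H^*)>0$. For a sequence $a$, write $\av{a}_t:=(1-\delta)\sum_{\tau\ge t}\delta^{\tau-t}a_\tau$.

\subsection{Allocations and the Principal's Problem}

In a sequential revelation mechanism, a mass $r_T\ge0$ of low types, called \textit{cohort $T$}, reveals at date $T$, with $\sum_T r_T\le\alpha_0$. Its members receive $(q_t^S(T),x_t^S(T))$ at each $t\ge T$. Agents who have not revealed receive the pooling contract $(q_t^P,x_t^P)$. These masses and contracts form an \textit{allocation}, which is \textit{revealing} if some $r_T$ is positive. Contracts of empty cohorts are ignored.

Let $R_t:=\sum_{T<t}r_T$. Continuation payoffs are $U^P_{\theta,t}:=\av{x^P-C_\theta(q^P)}_t$ for an agent who pools forever, $U^S_{L,t}(T):=\av{x^S(T)-C_L(q^S(T))}_t$ for a member of cohort $T$, and $\Pi_t:=\av{p}_t$ for the principal, where\footnote{As is implicit in EMW, discounted sums converge absolutely, for each agent and in the aggregate. Profit therefore equals total surplus minus the agents' payoffs. Bounded payments suffice for this.}
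\[
p_t:=(1-R_{t+1})\left[v(q_t^P)-x_t^P\right]+\sum_{T\le t}r_T\left[v(q_t^S(T))-x_t^S(T)\right].
\]
An allocation is \textit{implementable} if, at every $t$,
\begin{gather}
\Pi_t\ge R_t\pi_L^*+(1-R_t)\pi_H^*, \tag{NR}\label{NR}\\
U^P_{H,t}\ge0, \tag{IR-H}\label{IRH}
\end{gather}
and, whenever $r_T>0$ and $t\ge T$,
\begin{gather}
U^S_{L,t}(T)\ge0, \tag{IR-L}\label{IRL}\\
U^P_{H,T}\ge(1-\delta)\sum_{\tau=T}^{t}\delta^{\tau-T}\left[x^S_\tau(T)-C_H(q^S_\tau(T))\right], \tag{IC-H}\label{ICH}\\
U^S_{L,T}(T)\ge V_T,\quad\text{with equality if } r_T<\alpha_0-R_T. \tag{IC-L}\label{ICL}
\end{gather}
Here $V_T$ is the supremum of a low type's payoffs from pooling at $T$ and revealing later or never, so $V_T\ge U^P_{L,T}$. Constraint \eqref{NR} stops the principal from reneging, which would end all revelation. Constraint \eqref{ICH} stops a high type from announcing falsely and later quitting. An \textit{optimal mechanism} is an implementable allocation that maximizes $\Pi_0$. \textit{Static pooling}, which gives everyone $(q_H^*,C_H(q_H^*))$ forever, is implementable and earns $\pi_H^*$.

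\subsection{The Problem as a Budget}

A contract that gives the low type a rent $y\in[0,\bar y]$ gives the high type $y-\Delta C(q)$. Among quantities with $\Delta C(q)\ge y$, the unique maximizer of $\pi_L$ is
\[
Q(y):=\max\{q_L^*,\Delta C^{-1}(y)\}.
\]
Relative to full extraction, paying $y$ at this quantity costs the principal
\[
c(y):=y+\pi_L^*-\pi_L(Q(y)).
\]
The function $c$ is convex, since $\pi_L(Q(y))$ is the value of a concave program. It is differentiable, with $c'(y)=1-\pi_L'(Q(y))/\Delta C'(Q(y))\ge1$. Moreover, $c(y)=y$ for $y\le y^*$, and $c(\Delta C(q))=\pi_L^*-\pi_H(q)$ for $q\ge q_L^*$.

\begin{definition}
A \textbf{plan} consists of cohort sizes $r_t$, pooling quantities $q_t^P$, and rents $y_t(T)\in[0,\bar y]$ for $t\ge T$, such that
\begin{equation}
\av{y(T)}_T=W_T:=\av{\Delta C(q^P)}_T\quad\text{for all }T. \tag{PK}\label{PK}
\end{equation}
Its allocation has $x_t^P=C_H(q_t^P)$ and delivers each rent $y$ by the contract $(Q(y),\,C_L(Q(y))+y)$.
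\end{definition}

This allocation meets all four constraints of the agents. A high type gets zero from each pooling contract and at most zero from any other. A low type gets nonnegative rents, and from date $t$ in the pool he gets $W_t$ whenever he reveals, or if he never does.

Define the plan's \textit{expenses} and \textit{net income} at $t$ by
\[
\ell_t:=(1-R_{t+1})\left[\pi_H^*-\pi_H(q_t^P)\right]+\sum_{T\le t}r_T\,c(y_t(T)),
\qquad z_t:=Gr_t-(1-\delta)\ell_t.
\]
Every term of $\ell_t$ is nonnegative. Since $p_t=\pi_H^*+GR_{t+1}-\ell_t$, the slack in \eqref{NR} is
\[
N_t:=\Pi_t-\pi_H^*-GR_t=\sum_{\tau\ge t}\delta^{\tau-t}z_\tau .
\]
Call a plan \textit{feasible} if $N_t\ge0$ for all $t$, that is, if its allocation is implementable.

\begin{lemma}[Reduction to Plans]\label{lem:plan}
For every implementable allocation, there is a feasible plan with the same cohort sizes and a weakly higher $\Pi_t$ at every $t$. If no $\Pi_t$ is strictly higher, the allocation is that of the plan.
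\end{lemma}

Paying rent as fast as the given quantities allow lowers what the principal owes to every agent at every date, so all her continuation profits rise together. Her problem is thus to maximize $N_0$ over plans, subject to $N_t\ge0$ for all $t$.

\begin{theorem}\label{thm:existence}
The principal's problem has a solution.
\end{theorem}

All proofs are in the appendix.

\section{The Shape of Optimal Mechanisms}

The budget has two properties, neither of which involves optimality.

\begin{lemma}[Undiscounted Balance]\label{lem:balance}
In every feasible plan, $(1-\delta)\sum_{t\ge n}\ell_t\le G\sum_{t\ge n}r_t$ for all $n$. In particular, $q_t^P\to q_H^*$.
\end{lemma}

A deficit today requires a larger surplus later. The stock of undisclosed information is finite, so deficits cannot be rolled over forever.

\begin{lemma}[Advancing Income]\label{lem:advance}
Let $\gamma:=1-(1-\delta)D/G$, so that $\gamma>\delta$. Take a plan with $q_t^P\le q_H^*$, and let $0<\eta\le Gr_{t+1}$. There is a plan whose net incomes satisfy
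\[
z_t'\ge z_t+\gamma\eta,\qquad z'_{t+1}\ge z_{t+1}-\eta,\qquad z'_\tau\ge z_\tau\ \text{ at all other dates.}
\]
\end{lemma}

The principal asks a few agents to reveal one period early, for the rents they would have earned anyway. A unit of income tomorrow is then worth at least $\gamma$ to her today, while an agent values tomorrow's rent at $\delta$. She therefore pays early, even at the price of excess production.

By Assumption \ref{ass:1}, a unique $\underline q\in(0,q_H^*)$ solves $\alpha_0\pi_L^*+(1-\alpha_0)\pi_H(\underline q)=\pi_H^*$. Let $\bar\delta:=1-\underline q/\bar q$.

\begin{theorem}\label{thm:structure}
Let $\delta>\bar\delta$, and suppose that no non-revealing mechanism is optimal. Every optimal mechanism has the following properties, for some finite integers $s_T\ge1$.
\begin{enumerate}
\item Revelation is gradual and eventual: $r_t>0$ for all $t$, and $\sum_t r_t=\alpha_0$.
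\item The quantity and payment of each cohort $T$ start high and never rise. For $T\le t<T+s_T$, we have $q_t^S(T)>q_L^*$ and $x_t^S(T)=C_H(q_t^S(T))$, and both fall strictly from $t$ to $t+1$ unless the quantity is $\bar q$ at both dates.
\item Cohort $T$ earns a positive rent at dates $T,\dots,T+s_T$, and receives $(q_L^*,C_L(q_L^*))$ afterwards.
\item For all $t$, $q_t^P<q_H^*$ and $x_t^P=C_H(q_t^P)$. Moreover, $q_t^P\to q_H^*$.
\end{enumerate}
\end{theorem}

The exception at $\bar q$ cannot be removed; see Section \ref{sec:cap}.

\section{When Does Revelation Occur?}
\subsection{A Heuristic Calculation}

By Lemma \ref{lem:balance}, late cohorts are owed about $D$ per head, and on average the undiscounted cost of paying them cannot exceed $G$. How cheaply can a debt of $D$ be paid?

Think of time as continuous, with interest rate one. An agent who is owed $u$ and receives $(q,C_H(q))$ sees his claim fall at rate $\Delta C(q)-u$, while the principal loses $\pi_L^*-\pi_H(q)$ per unit of time. The least cost of retiring one unit of debt, and of retiring all of it, should therefore be
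\[
\phi(u):=\min_{q\in[q_L^*,\bar q]}\frac{\pi_L^*-\pi_H(q)}{\Delta C(q)-u}
\qquad\text{and}\qquad K:=\int_0^D\phi(u)\,du .
\]
The function $\phi$ is positive, continuous, and strictly increasing on $[0,D]$.

\subsection{The Exact Condition}

\begin{theorem}\label{thm:nsc}\mbox{}
\begin{enumerate}
\item If $G<K$, then for all $\delta$ close enough to $1$, static pooling is the only implementable allocation, and hence the unique optimal mechanism. It suffices that $\delta\int_0^{\delta D}\phi(u)\,du>G$.
\item If $G\ge K$, then for every $\delta\in(0,1)$, all optimal mechanisms are revealing.
\end{enumerate}
\end{theorem}

The proof uses neither Lemma \ref{lem:advance} nor Theorem \ref{thm:structure}.

\section{Discussion}
\subsection{The Role of Constant Quantities}

EMW's Theorem 3 asserts that, for patient players, optimal mechanisms are non-revealing if $G<\bar K$ (part 1) and revealing if $G>\bar K$ (part 2), where
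\[
\bar K:=\min_{q\in[q_L^*,\bar q]}\left[\pi_L^*-\pi_H(q)\right]\ln\frac{\Delta C(q)}{\Delta C(q)-D}
=\min_{q\in[q_L^*,\bar q]}\int_0^D\frac{\pi_L^*-\pi_H(q)}{\Delta C(q)-u}\,du .
\]
Moving the minimum inside the integral gives $K\le\bar K$, so their part 2 follows from Theorem \ref{thm:nsc}. Their part 1 fails whenever $K\le G<\bar K$, and this case occurs.

\begin{proposition}\label{prop:example}
Let $v(q)=\frac{30}{7}q-\frac12q^2$, $C_L(q)=2q$, $C_H(q)=3q$, $\bar q=4$, and $\alpha_0=\frac14$. All assumptions of the model hold, and $K<G<\bar K$.
\end{proposition}

The error is in one step of their proof of part 1. That step replaces a cohort's quantities by the constant with the same \textit{discounted} rent, and then applies Jensen's inequality to an \textit{undiscounted} sum of profits. The two sets of weights differ, and the difference persists as $\delta\to1$ because rewards last on the order of $1/(1-\delta)$ periods.

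\subsection{The Role of the Bound on Quantities}\label{sec:cap}

EMW's Lemma 4 states the decline of quantities as strict, with no exception at $\bar q$. The exception is needed. Take $v(q)=4q-q^2/2$, $C_L(q)=2q$, $C_H(q)=3q$, $\alpha_0<1/4$, and $\bar q\in(2,4)$. Then $K\le2\ln2<3/2=G$, so Theorem \ref{thm:structure} applies for $\delta>\bar\delta$. By \eqref{eq:floor} in the appendix, each cohort earns rent in at least $\underline q/[(1-\delta)\bar q]$ periods. By \eqref{eq:euler}, the number of these with quantity below $\bar q$ is at most
\[
1+\frac{\ln c'(\bar y)}{\ln(\gamma/\delta)}\sim\frac{3\ln(\bar q-1)}{1-\delta}\qquad\text{as }\delta\to1.
\]
Since $\underline q$ does not depend on $\bar q$, fixing $\bar q$ close to $2$ makes the number of periods at $\bar q$ grow without bound as $\delta\to1$.

\section{Concluding Remarks}

When promises are backed by a finite stock of information, the principal discounts her expenses less than her agents discount their rents. This explains why optimal rewards decline over time. It also explains why the condition for revelation must be computed with declining rewards. Like EMW's analysis, these results concern sequential revelation mechanisms under Assumption \ref{ass:1}.

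\appendix
\section{Proofs}
\subsection{Proofs of the Lemmas and Theorem \ref{thm:existence}}

\begin{proof}[\bf Proof of Lemma \ref{lem:plan}]
Keep the cohort sizes and pooling quantities, and note that $U^P_{L,t}=U^P_{H,t}+W_t$. For an empty cohort, set $y_t(T)=\Delta C(q_t^P)$. For a nonempty cohort $T$ and $t\ge T$, let
\[
B_t:=\max\Big\{0,\ W_T-(1-\delta)\sum_{\tau=T}^{t-1}\delta^{\tau-T}\Delta C(q^S_\tau(T))\Big\}.
\]
In the given allocation, a member's payoff at $T$ is at least $U^P_{H,T}+W_T$, by \eqref{ICL}. The part he collects before $t$ is at most $U^P_{H,T}+(1-\delta)\sum_{\tau=T}^{t-1}\delta^{\tau-T}\Delta C(q^S_\tau(T))$, by \eqref{ICH}, or by \eqref{IRH} if $t=T$. The remainder is nonnegative, by \eqref{IRL}. Hence
\[
B_t\le\delta^{t-T}U^S_{L,t}(T).
\]
The right side is the tail of a convergent series, so $B_t$ decreases from $W_T$ to $0$. Define rents by $(1-\delta)\delta^{t-T}y_t(T):=B_t-B_{t+1}$. They satisfy \eqref{PK}, and
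\[
0\le y_t(T)\le\Delta C(q_t^S(T)),\qquad \av{y(T)}_t\le U^S_{L,t}(T).
\]

By the first bound and the definition of $Q$, the plan weakly raises the surplus of every contract. It also weakly lowers every agent's continuation payoff at every $t$. For revealed agents this is the second bound. High types now get $0\le U^P_{H,t}$. Unrevealed low types now get $W_t$, and they had at least $U^P_{L,t}\ge W_t$ by \eqref{ICL}. Profit is surplus minus payoffs, so every $\Pi_t$ weakly rises and the plan is feasible.

If no $\Pi_t$ rises strictly, all these comparisons are equalities. The quantities then agree because $Q(y)$ is a unique maximizer, and the payments agree because continuation payoffs at all dates determine flow payoffs.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:existence}]
Plans form a compact set in the product topology, each $N_t$ is continuous on it, and static pooling is feasible. So some feasible plan maximizes $N_0$, and its allocation is optimal by Lemma \ref{lem:plan}.
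\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:balance}]
Feasibility gives $z_t=N_t-\delta N_{t+1}\ge N_t-N_{t+1}$. Since also $z_t\le Gr_t$,
\[
\sum_{t=n}^{m-1}z_t\ge N_n-N_m\ge-G\sum_{t\ge m}r_t .
\]
Letting $m\to\infty$ proves the inequality. Thus $\ell_t\to0$. As $\ell_t\ge(1-\alpha_0)[\pi_H^*-\pi_H(q_t^P)]$, it follows that $q_t^P\to q_H^*$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:advance}]
Let a mass $\eta/G$ of cohort $t+1$ reveal at $t$. Give these agents the rent $\Delta C(q_t^P)$ at $t$ and their old rents afterwards, a stream worth $W_t$. Income $\eta$ moves from $t+1$ to $t$. Since $c(\Delta C(q_t^P))\le c(D)=D$ and the pool shrinks, $\ell_t$ rises by at most $\eta D/G$. Expenses at other dates do not change. This gives the stated inequalities. Finally, give everyone who now reveals at $t$ the mass-weighted average of their rent streams. This preserves \eqref{PK} and, as $c$ is convex, raises no expense.
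\end{proof}

\subsection{Proof of Theorem \ref{thm:structure}}

\begin{proof}
Take an optimal mechanism and its plan from Lemma \ref{lem:plan}. The plan maximizes $N_0$ among feasible plans, and $N_0>0$ because static pooling is not optimal.

\medskip\noindent\textit{Step 1: $q_t^P\le q_H^*$, strictly if $r_t>0$.}
Suppose not. Lower $q_t^P$ by a small $\varepsilon$, and scale down the rents of each cohort $T\le t$ to restore \eqref{PK}. No $z_\tau$ with $\tau\ne t$ falls. If $q_t^P>q_H^*$, then $z_t$ rises. If $q_t^P=q_H^*$ and $r_t>0$, the added pooling expense is $o(\varepsilon)$, while the saving on cohort $t$ adds at least $r_t(1-\delta)[D-\Delta C(q_H^*-\varepsilon)]$ to $N_t$, because $c'\ge1$. In both cases $N_t$ rises. So $N_0,\dots,N_t$ all rise and no later $N_\tau$ falls, contradicting optimality.

\medskip\noindent\textit{Step 2: the budget binds.}
Suppose $N_m>0$ for some $m\ge1$. Since $z_\tau\le0$ when $r_\tau=0$, there is a first date $t+1\ge m$ with $r_{t+1}>0$, and $N_{t+1}>0$. Apply Lemma \ref{lem:advance} with $\eta=\min\{N_{t+1},Gr_{t+1}\}$. Every $N_\tau$ with $\tau>t$ stays nonnegative, and every other one rises by at least $\delta^{t-\tau}(\gamma-\delta)\eta$, a contradiction. So $N_t=0$ for all $t\ge1$, which means
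\begin{equation}\label{eq:bind}
z_0>0,\qquad z_t=0\quad\text{for }t\ge1.
\end{equation}
The original mechanism earns as much as the plan at date $0$, by optimality, and at all later dates, by \eqref{NR}. By Lemma \ref{lem:plan}, it is the plan's allocation.

\medskip\noindent\textit{Step 3: the Euler inequality.}
Fix a nonempty cohort $T$, write $y_t=y_t(T)$, and suppose $y_{t+1}>0$ for some $t\ge T$. Then $\ell_{t+1}>0$, so $r_{t+1}>0$ by \eqref{eq:bind}. If $y_t<\bar y$, raise $y_t$ by $\delta\varepsilon$ and lower $y_{t+1}$ by $\varepsilon$. This preserves \eqref{PK} and raises $z_{t+1}$ by a small $\eta>0$. Advance this $\eta$ by Lemma \ref{lem:advance}. In total, no $z_\tau$ with $\tau\ne t$ falls, and $z_t$ changes by at least $(1-\delta)r_T\,\varepsilon\,[\gamma c'(y_{t+1})-\delta c'(y_t)]+o(\varepsilon)$. Optimality therefore requires
\begin{equation}\label{eq:euler}
y_t=\bar y\qquad\text{or}\qquad c'(y_t)\ge\frac{\gamma}{\delta}\,c'(y_{t+1}).
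\end{equation}
Now $\gamma>\delta$, $c'$ is nondecreasing, and $c'(y_{t+1})\ge1=c'(y^*)$. So
\[
y_{t+1}>0\quad\Longrightarrow\quad y_t=\bar y\ \text{ or }\ y_t>\max\{y^*,y_{t+1}\}.
\]
Rents thus never rise, and any rent followed by a positive rent exceeds $y^*$. They cannot all be positive, since their average is $W_T\le D<y^*$ by Step 1. Recall that rent $y$ comes with the contract $(Q(y),C_L(Q(y))+y)$, whose payment is $C_H(Q(y))$ when $y\ge y^*$. Parts 2 and 3 follow once every cohort is shown to be nonempty and to earn rent for at least two periods.

\medskip\noindent\textit{Step 4: revelation is gradual.}
Profit is at most surplus, so \eqref{NR} and Jensen's inequality give $\pi_H^*\le\Pi_T\le\alpha_0\pi_L^*+(1-\alpha_0)\pi_H(\av{q^P}_T)$. Hence $\av{q^P}_T\ge\underline q$. By concavity, $\Delta C(q)\ge\bar y\,q/\bar q$, and therefore
\begin{equation}\label{eq:floor}
W_T\ge\bar y\,\underline q/\bar q>(1-\delta)\bar y .
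\end{equation}
No cohort can be paid in one period. So $r_T>0$ implies $y_{T+1}(T)>0$, and then $r_{T+1}>0$ as in Step 3. Since $z_0>0$ gives $r_0>0$, all cohorts are nonempty. This completes parts 2 and 3. Part 4 follows from Step 1 and Lemma \ref{lem:balance}.

\medskip\noindent\textit{Step 5: revelation is eventual.}
If $\lambda:=\alpha_0/\sum_t r_t>1$, multiply every cohort size by $\lambda$. Because $1-\lambda R_{t+1}\le\lambda(1-R_{t+1})$, the new net incomes are at least $\lambda z_t$. By \eqref{eq:bind}, the new plan is feasible and strictly better, a contradiction.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:nsc} and Proposition \ref{prop:example}}

\begin{proof}[\bf Proof of Part 1 of Theorem \ref{thm:nsc}]
Suppose that a revealing allocation is implementable, and take its plan. I show that $G\ge\delta\int_0^{\delta D}\phi$. This bound tends to $K$ as $\delta\to1$.

There is a date $n$ with $r_n>0$ and $W_T\ge\delta D$ for all $T\ge n$. If infinitely many cohorts are nonempty, this holds because $W_T\to D$ by Lemma \ref{lem:balance}. Otherwise let $n$ be the last nonempty cohort; Lemma \ref{lem:balance} at $n+1$ gives $q_t^P=q_H^*$ for all $t>n$, which suffices. Applying Lemma \ref{lem:balance} at $n$ and dropping nonnegative terms,
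\[
\sum_{T\ge n}r_T\,(1-\delta)\sum_{t\ge T}c(y_t(T))\le G\sum_{T\ge n}r_T .
\]
So the rents $y_t$ of some cohort $T\ge n$ satisfy $(1-\delta)\sum_{t\ge T}c(y_t)\le G$. In particular $y_t\to0$, and the debt $u_t:=\av{y}_t$ goes from $u_T\ge\delta D$ to $0$. The intervals $I_t:=(u_{t+1},u_t]\cap[0,D]$, some possibly empty, therefore cover $(0,\delta D]$.

For $u\in[0,D]$ and $y\in[0,\bar y]$, we have $c(y)\ge\phi(u)(y-u)$. For $y\ge y^*$ this is the definition of $\phi$. On $[0,y^*]$ both sides are affine in $y$, and the inequality holds at both ends. Using $u_t=(1-\delta)y_t+\delta u_{t+1}$, we get for each $u\in I_t$
\[
(1-\delta)c(y_t)\ge(1-\delta)\phi(u)(y_t-u_t)=\delta\phi(u)(u_t-u_{t+1}).
\]
Hence $(1-\delta)c(y_t)\ge\delta\int_{I_t}\phi$, and summing over $t$ gives $G\ge\delta\int_0^{\delta D}\phi$.

Finally, a non-revealing allocation has $\Pi_t=\av{\pi_H(q^P)}_t-U^P_{H,t}$. Constraints \eqref{NR} and \eqref{IRH} then force $q_t^P=q_H^*$ and $U^P_{H,t}=0$ at all $t$, which is static pooling.
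\end{proof}

\begin{proof}[\bf Proof of Part 2 of Theorem \ref{thm:nsc}]
The minimizers in the definition of $\phi(u)$ are the zeros of $\pi_L^*-\pi_H(q)-\phi(u)[\Delta C(q)-u]$, a nonnegative and strictly convex function on $[q_L^*,\bar q]$. So the minimizer $q(u)$ is unique, and it is continuous by the maximum theorem. Let $Y(u):=\Delta C(q(u))\ge y^*$, so that $c(Y(u))=\phi(u)(Y(u)-u)$. Since $c(y)\ge y$ with equality at $y^*$, we have $\phi(0)=1$ and $Y(0)=y^*$.

Start from $u_0=D$. While $u_j>(1-\delta)y^*$, the intermediate value theorem gives $u_{j+1}\in(0,u_j)$ with
\[
u_j=(1-\delta)Y(u_{j+1})+\delta u_{j+1};
\]
set $y_j:=Y(u_{j+1})$. Each such step lowers the debt by at least $(1-\delta)(y^*-D)$, so eventually $u_J\le(1-\delta)y^*$. Then set $y_J:=u_J/(1-\delta)$, $u_{J+1}:=0$, and $y_j:=0$ for $j>J$. By construction $\av{y}_0=D$, and
\[
(1-\delta)\sum_{j=0}^Jc(y_j)=\sum_{j=0}^J\phi(u_{j+1})(u_j-u_{j+1})<K\le G,
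\]
because the middle term is a lower Riemann sum of a strictly increasing function.

Choose $\rho\in(0,1)$ with $(1-\delta)\sum_{j=0}^J\rho^{-j}c(y_j)<G$. The plan with $r_t=\alpha_0(1-\rho)\rho^t$, $q_t^P=q_H^*$, and $y_t(T)=y_{t-T}$ has
\[
z_t=r_t\Big[G-(1-\delta)\sum_{j=0}^{t}\rho^{-j}c(y_j)\Big]>0\quad\text{for all }t.
\]
It is feasible and earns more than $\pi_H^*$. By \eqref{IRH}, a non-revealing mechanism earns at most $\pi_H^*$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:example}]
Let $h=9/7$ and $m=2h+1=25/7$. Then $\Delta C(q)=q$, $q_H^*=D=h$, $q_L^*=h+1<4$, and $\pi_H^*/\pi_L^*=81/256>\alpha_0$. Also $v'>0$ on $[0,4]$, so the assumptions hold. We have $G=m/2$ and $\pi_L^*-\pi_H(q)=\frac12[m+(q-h)^2]$.

Put $w=h-u$ and $k=\sqrt{m+w^2}-w$, which lies in $[1,\sqrt m\,]$ for $u\in[0,h]$. Then $h+k\in[q_L^*,4]$ and
\[
\tfrac12\left[m+(q-h)^2\right]-k(q-u)=\tfrac12(q-h-k)^2 ,
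\]
so $\phi(u)=k$. Using $m+h^2=(h+1)^2$ and $\ln(25/7)=1.2729\ldots<32/25$,
\[
K=\int_0^h\left(\sqrt{m+w^2}-w\right)dw=\frac h2+\frac m4\ln m<\frac9{14}+\frac{25}{28}\cdot\frac{32}{25}=\frac{25}{14}=G .
\]

For $\bar K$, write $q=h(1+a)$ with $a>0$. The expression being minimized is $G\,(1+\frac{81}{175}a^2)\ln(1+1/a)$. For $0<a<b$, the logarithmic mean satisfies $\frac{b-a}{\ln b-\ln a}\le\frac{a+b}{6}+\frac23\sqrt{ab}$ \citep{Carlson}. Taking $b=a+1$ and using $2\sqrt{ab}\le\frac43a+\frac34b$ gives
\[
\frac1{\ln(1+1/a)}\le\frac{37}{36}a+\frac5{12}<1+\frac{81}{175}a^2 .
\]
The last inequality holds because the difference of its two sides is a quadratic with discriminant $\frac{1369}{1296}-\frac{27}{25}<0$. So the expression exceeds $G$ at every $q\in[q_L^*,\bar q]$, and $\bar K>G$.
\end{proof}

\end{document}
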